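\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{An Improvement to the Bukh--Rudenko Lower Bound on the Length of Twins in Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Twins in a permutation are two disjoint subsequences with the same relative order.
Every permutation of length $n$ has twins of length $\Omega(n^{3/5})$, and a random permutation has none longer than $O(n^{2/3})$.
The lower bound, due to Bukh and Rudenko, dates from 2020.
We show that its exponent is not the true one: every permutation has twins of length $\Omega(n^{8/13})$.
Passing the positions or the values of a permutation through an insertion and deletion channel does not change the relative order of the entries that survive, but it does change the bound obtained from a packing argument.
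The known bound comes from the channel that makes no changes.
We use that channel on the crowded parts of a permutation and a random channel on the rest.
We also obtain the optimal exponent $2/3$ for all permutations that have $n^{o(1)}$ points in every rectangle of area $n$.
The exact exponent for arbitrary permutations is not determined here.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{wins} in a permutation are two subsequences that have no entry in common and whose entries appear in the same relative order.
For example, the permutation $6,1,4,7,3,9,8,2,5$ contains the twins $1,4,2$ and $3,9,5$.
Let $t(n)$ be the largest $\ell$ such that every permutation of length $n$ contains twins with $\ell$ entries each.
The subject of this paper is the growth of $t(n)$.

Half of a longest monotone subsequence is a twin of the other half, so the Erd\H{o}s--Szekeres theorem~\cite{es} gives $t(n)=\Omega(n^{1/2})$.
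Gawron proved $t(n)=O(n^{2/3})$ by a first moment argument and conjectured that this is the correct order~\cite{gawron}.
Dudek, Grytczuk, and Ruci\'nski showed that a random permutation attains the upper bound to within a logarithmic factor~\cite{dgr_variations}.
Bukh and Rudenko removed that factor and proved
\begin{equation}
\label{eq:br}
t(n)=\Omega(n^{3/5})
\end{equation}
for arbitrary permutations~\cite{br}.
To our knowledge, \eqref{eq:br} is the best lower bound in the literature.

Similar questions have been studied for other structures.
Erd\H{o}s, Pach, and Pyber considered edge disjoint isomorphic subgraphs~\cite{epp}, and Lee, Loh, and Sudakov found the order of their guaranteed size~\cite{lls}.
Axenovich, Person, and Puzynina introduced twins in words~\cite{app}.
Bukh and Zhou~\cite{bz} improved the lower bound for words by using a lemma of Beame and Huynh-Ngoc on common subsequences of three permutations~\cite{bh}.
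The same lemma underlies \eqref{eq:br}.
Dudek, Grytczuk, and Ruci\'nski transferred \eqref{eq:br} to ordered matchings~\cite{dgr_matchings}.

\subsection{Lower bound technique}
\label{section:technique}
Our plan has a parallel in the work of Cullina and Kiyavash on deletion correcting codes~\cite{ck}.
They observed that many channels, each with its own mixture of insertions and deletions, define the same codes and yet lead to different packing bounds.
One may therefore choose the channel that suits the count.
Following Levenshtein~\cite{lev}, they also counted the typical and the atypical inputs separately.
Both ideas have analogues here, although we do not need any of their lemmas.

Draw a permutation as $n$ points in an $n\times n$ square.
An insertion and deletion channel acts on an axis by removing some of the lines of the grid and adding some empty ones.
The surviving points keep their relative order.
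Thus any such channel yields twins if it carries many points of the permutation close to other points, and the closeness is fine enough not to disturb the order.

The simplest channel makes no changes.
Divide the square into about $n/2$ equal cells.
By a packing argument, many cells hold two points.
Cells in different rows and columns then give twins of length $\Omega(n^{1/2})$.
Bukh and Rudenko use oblong cells that hold three points, and obtain \eqref{eq:br}.
Their argument gives more when cells of area much less than $n$ are still crowded.
It is weakest when the points are evenly spread.

For evenly spread points we use another channel.
Divide each axis into wide bands and each band into narrow strips.
In each band, delete a random number of strips at one end and insert as many at the other.
Counting the coincidences under a random map is a familiar step in the problem for graphs~\cite{epp,lls}.
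Here it produces about $n^{2/3}$ pairs of points when the strips have width $n^{1/3}$.
The difficulty is that these pairs may be concentrated in a few strips, where they may appear in opposite orders.
We deal with this by sorting the possible pairs into ordered chains before the channel is chosen.
A counting version of the three permutation lemma shows that a constant fraction of the pairs can be sorted along both axes at once.

If no intersection of a strip and a band holds more than $\nu$ points, this method gives twins of length $\Omega(n^{2/3}\nu^{-4/3})$.
The points that violate this condition are the atypical ones.
Unlike the atypical inputs in~\cite{ck}, they may be the majority, but in that case the channel that makes no changes does well.
The two bounds meet at $\nu=n^{1/26}$ and give
\begin{equation}
\label{eq:main}
t(n)=\Omega(n^{8/13}).
\end{equation}
This rules out $3/5$ as the exponent of $t(n)$.
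It does not decide Gawron's conjecture.

Section~\ref{section:preliminaries} contains the notation and two basic lemmas.
Section~\ref{section:chains} constructs the chains and shows that they contain many pairs.
Section~\ref{section:bounds} analyzes the two channels and proves \eqref{eq:main}, along with the bounds for evenly spread permutations and for ordered matchings.

\section{Preliminaries}
\label{section:preliminaries}
\subsection{Notation}
Write $[n]=\{0,1,\dots,n-1\}$.
A point $x$ has coordinates $x_1$ and $x_2$.
A \emph{point set} is a subset of $[N]^2$ in which no two points share a first coordinate or a second coordinate.
We identify a permutation $\pi$ of $[n]$ with the point set $\{(j,\pi(j)):j\in[n]\}$.
A \emph{rectangle} is a product $I\times J$ of two intervals of integers, and its area is $|I||J|$.
All implied constants are absolute.

\subsection{Alignments}
A \emph{pair} always means an ordered pair of two distinct points.

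\begin{definition}
The pairs $(x,y)$ and $(x',y')$ agree in coordinate $i$ if
\begin{equation*}
(x_i-x'_i)(y_i-y'_i)>0.
\end{equation*}
An alignment is a set of pairs, any two of which agree in both coordinates.
\end{definition}

Twins of length $\ell$ are the same thing as an alignment of $\ell$ pairs in which no point is used twice.
Let $T(X)$ be the greatest length of twins in the point set $X$.
The requirement that no point be used twice costs only a constant factor.

\begin{lemma}
\label{lemma:alignment}
If $X$ has an alignment of size $\ell$, then $T(X)\geq\ell/3$.
\end{lemma}
\begin{IEEEproof}
Two pairs with the same first point, or with the same second point, do not agree.
Hence each pair in the alignment shares a point with at most two others.
A greedy choice gives at least $\ell/3$ disjoint pairs.
\end{IEEEproof}

\subsection{Three orders}
The next lemma is due to Beame and Huynh-Ngoc~\cite{bh}.
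We include the proof because Lemma~\ref{lemma:local} is modeled on it.

\begin{lemma}
\label{lemma:three}
Given three linear orders on a set of size $s$, there is a subset of size at least $s^{1/3}$ on which two of the orders coincide.
\end{lemma}
\begin{IEEEproof}
For each choice of two orders, label every element with the greatest length of a sequence that ends at that element and increases in both orders.
Any two elements are compared in the same way by two of the three orders, and the corresponding labels are then different.
So the triples of labels are distinct.
If $L$ is the largest label, then $s\leq L^3$.
\end{IEEEproof}

\section{Constructing chains}
\label{section:chains}
Let $u$, $K$, and $\nu$ be positive integers and let $N=u^2K$.
Divide $[N]$ into $u$ intervals of length $uK$, called \emph{bands}.
Divide each band into $K$ intervals of length $u$, called \emph{strips}.

\begin{definition}
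A point set $X\subseteq[N]^2$ is $\nu$-sparse if
\begin{itemize}
\item every product of a strip and a band, in either order, contains at most $\nu$ points of $X$, and
\item every product of two strips contains at most two points of $X$.
\end{itemize}
\end{definition}

Set $Q=10^{10}\nu^2$.
Throughout this section, $X$ is a $\nu$-sparse point set and
\begin{equation}
\label{eq:conditions}
|X|\geq N/2,\qquad K\geq 24,\qquad Q\nu\leq u\leq KQ^2.
\end{equation}
Let $m=\lfloor K/4\rfloor$ and $w=\lfloor u/Q\rfloor$.
From \eqref{eq:conditions},
\begin{equation}
\label{eq:mw}
m\geq\max(6,K/5),\quad \nu\leq w\leq KQ,\quad \frac{u}{2}\leq Qw\leq u.
\end{equation}

We first choose a regular collection of pairs.
We then sort part of this collection into chains, separately for each coordinate.
Finally we show that many pairs are sorted in both coordinates.

\subsection{Candidate pairs}
There are $u^2$ products of two bands.
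From each of them, take as many disjoint $m$-element subsets of $X$ as possible.
At most $u^2m\leq N/4$ points are left over, so we obtain at least $N/(4m)\geq u^2$ subsets.
Keep exactly $u^2$ of these and call them \emph{groups}.

\begin{definition}
A candidate is a pair $(x,y)$ of points of one group with $x_1<y_1$.
A triangle is a triple $(x,y,z)$ of points of one group with $x_1<y_1<z_1$.
Its sides are the candidates $(x,y)$, $(x,z)$, and $(y,z)$.
\end{definition}

By \eqref{eq:mw}, the numbers of candidates and triangles satisfy
\begin{equation}
\label{eq:totals}
u^2\binom{m}{2}\geq\frac{u^2K^2}{60},\qquad
u^2\binom{m}{3}\geq\frac{u^2K^3}{1375}.
\end{equation}

Fix a coordinate $i\in\{1,2\}$.
For strips $A$ and $B$ of the same band, possibly equal, let $\Omega_i(A,B)$ be the set of candidates $(x,y)$ with $x_i\in A$ and $y_i\in B$.
Each candidate belongs to exactly one of these sets.

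\begin{lemma}
\label{lemma:degrees}
For any strip $A$, a group has at most $\nu$ points $x$ with $x_i\in A$.
Furthermore,
\begin{equation*}
|\Omega_i(A,B)|\leq u\nu,\qquad\sum_B|\Omega_i(A,B)|\leq um.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
In the other coordinate, a group lies in a single band.
The first statement therefore follows from sparsity.
At most $u$ points $x$ of $X$ have $x_i\in A$.
The group of such a point has $m$ members, and at most $\nu$ of them have coordinate $i$ in $B$.
\end{IEEEproof}

\subsection{Sorting the candidates}
\begin{definition}
A chain in $\Omega_i(A,B)$ is a list of disjoint subsets of $\Omega_i(A,B)$, called parts, with two properties.
\begin{itemize}
\item Each part has exactly $w$ members.
\item If $(x,y)$ is in an earlier part than $(x',y')$, then $x_i<x'_i$ and $y_i<y'_i$.
\end{itemize}
The length of a chain is its number of parts, which may be zero.
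\end{definition}

Candidates in different parts of a chain agree in coordinate $i$.
Nothing is required of two candidates in the same part.

From each set $\Omega_i(A,B)$ we extract $Q$ chains, one after another.
At each step we take a longest chain among the candidates that have not yet been used.
A candidate is \emph{$i$-sorted} if it belongs to an extracted chain and \emph{$i$-unsorted} otherwise.
The parts of the extracted chains are the \emph{$i$-parts}.
Define
\begin{equation*}
\Lambda_i(A,B)=1+\frac{|\Omega_i(A,B)|}{Qw}.
\end{equation*}

\begin{lemma}
\label{lemma:short}
A chain of $i$-unsorted candidates in $\Omega_i(A,B)$ has length at most $\Lambda_i(A,B)-1$.
Moreover,
\begin{equation*}
\Lambda_i(A,B)\leq3\nu,\qquad\sum_B\Lambda_i(A,B)\leq2K,
\end{equation*}
where $B$ ranges over the strips in the band of $A$.
\end{lemma}
\begin{IEEEproof}
Suppose that a chain of $i$-unsorted candidates has length $\lambda$.
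It was available at every step, so each extracted chain has length at least $\lambda$.
These chains are disjoint, so $Q\lambda w\leq|\Omega_i(A,B)|$.
By Lemma~\ref{lemma:degrees} and $Qw\geq u/2$, we have $\Lambda_i(A,B)\leq1+2\nu$ and $\sum_B\Lambda_i(A,B)\leq K+2m$.
\end{IEEEproof}

\subsection{Triangles with no sorted side}
A particular set $\Omega_i(A,B)$ may contain no sorted candidate at all, for instance when $A$ and $B$ present their groups in opposite orders.
However, this kind of obstruction cannot occur on all three sides of a large set of triangles.
Call a triangle \emph{$i$-bad} if its three sides are $i$-unsorted.

\begin{lemma}
\label{lemma:local}
Let $A$, $B$, and $C$ be strips of one band, not necessarily distinct.
The number of $i$-bad triangles $(x,y,z)$ with $x_i\in A$, $y_i\in B$, and $z_i\in C$ is at most
\begin{equation*}
3024\,w\nu\,\Lambda_i(A,B)\,\Lambda_i(A,C)\,\Lambda_i(B,C).
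\end{equation*}
\end{lemma}
\begin{IEEEproof}
For $\alpha\in A$ and $\beta\in B$, let $h_{AB}(\alpha,\beta)$ be the greatest length of a chain in $\Omega_i(A,B)$ that uses only $i$-unsorted candidates $(x,y)$ with $x_i<\alpha$ and $y_i<\beta$.
By Lemma~\ref{lemma:short}, $h_{AB}$ takes at most $\Lambda_i(A,B)$ values.
Define $h_{AC}$ and $h_{BC}$ in the same way.
Give each of the triangles being counted the label
\begin{equation*}
\bigl(h_{AB}(x_i,y_i),\ h_{AC}(x_i,z_i),\ h_{BC}(y_i,z_i)\bigr).
\end{equation*}
Let $S$ be the set of these triangles that have one particular label.
It suffices to show that $|S|\leq3024\,w\nu$.
Because $w\geq\nu$, we may assume that $|S|\geq216\nu^2$.

Draw nine triangles from $S$, independently and uniformly.
By Lemma~\ref{lemma:degrees}, at most $\nu^2$ members of $S$ have a given point in a given one of the three positions.
So the probability that some two draws have the same point in some position is at most $3\binom{9}{2}\nu^2/|S|\leq1/2$.
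If this does not happen, then the values $x_i$, the values $y_i$, and the values $z_i$ define three linear orders on the nine draws.
Since $9^{1/3}>2$, Lemma~\ref{lemma:three} gives three draws that increase in two of these orders.

There are three choices for the two orders and $9\cdot8\cdot7=504$ ordered choices for the three draws.
Thus, for some two of the orders, three independent draws $\tau,\tau',\tau''$ increase strictly in both with probability at least $1/(2\cdot3\cdot504)=1/3024$.
Suppose that these are the orders given by $x_i$ and $y_i$; the other two cases are handled identically.
By averaging, we can fix $\tau=(x,y,z)$ and $\tau''=(x'',y'',z'')$ in $S$ so that at least $|S|/3024$ triangles $(x',y',z')\in S$ satisfy
\begin{equation}
\label{eq:between}
x_i<x'_i<x''_i,\qquad y_i<y'_i<y''_i.
\end{equation}
By Lemma~\ref{lemma:degrees}, each candidate $(x',y')$ arises from at most $\nu$ of these triangles.
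So at least $|S|/(3024\nu)$ distinct $i$-unsorted candidates satisfy \eqref{eq:between}.

If there were $w$ such candidates, we could append them as a new part to a chain that attains $h_{AB}(x_i,y_i)$.
This would give $h_{AB}(x''_i,y''_i)>h_{AB}(x_i,y_i)$, although $\tau$ and $\tau''$ have the same label.
Therefore $|S|/(3024\nu)<w$.
\end{IEEEproof}

\begin{lemma}
\label{lemma:bad}
For each $i$, the fraction of triangles that are $i$-bad is at most $1/80$.
\end{lemma}
\begin{IEEEproof}
The three points of a triangle have coordinate $i$ in one band.
We sum the bound of Lemma~\ref{lemma:local} over the $uK$ strips $A$ and over all strips $B$ and $C$ in the band of $A$.
By Lemma~\ref{lemma:short}, the number of $i$-bad triangles is at most
\begin{equation*}
3024\,w\nu\cdot uK\cdot(2K)^2\cdot3\nu
\leq\frac{36288\,\nu^2}{Q}\,u^2K^3.
\end{equation*}
By \eqref{eq:totals}, the fraction is at most $36288\cdot1375/10^{10}<1/80$.
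\end{IEEEproof}

\subsection{Sorting in both coordinates}
Call a candidate \emph{sorted} if it is both $1$-sorted and $2$-sorted.

\begin{lemma}
\label{lemma:sorted}
There are at least $u^2K^2/1800$ sorted candidates.
\end{lemma}
\begin{IEEEproof}
Choose a group uniformly, and then choose six of its points uniformly.
These span $20$ triangles and $15$ candidates, each of which is uniformly distributed once the six points are listed in random order.
By Lemma~\ref{lemma:bad}, the probability that one of the triangles is $1$-bad or $2$-bad is at most $20\cdot2/80=1/2$.

Suppose that none of the $15$ candidates is sorted.
Color each of them with a coordinate $i$ for which it is $i$-unsorted.
Every two-coloring of the edges of the complete graph on six vertices has a monochromatic triangle, so one of the triangles is bad.
It follows that with probability at least $1/2$, one of the $15$ candidates is sorted.
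Hence at least $1/30$ of all candidates are sorted, and \eqref{eq:totals} completes the proof.
\end{IEEEproof}

\section{Bounds on Alignment Size and Twin Length}
\label{section:bounds}
We begin with the random channel, keeping the notation and assumptions of Section~\ref{section:chains}.
For each coordinate $i$, make the following choices.
All choices are uniform and mutually independent.
\begin{itemize}
\item For each band, choose a shift $s$ with $|s|\leq K-1$.
The channel moves the $j$th strip of the band to place $j+s$.
This deletes $|s|$ strips at one end of the band and inserts $|s|$ empty strips at the other.
\item For each ordered pair $(A,B)$ of strips of one band, choose one of the $Q$ chains extracted from $\Omega_i(A,B)$.
\end{itemize}

\begin{definition}
A candidate in $\Omega_i(A,B)$ passes in coordinate $i$ if the channel moves $A$ to $B$ and the candidate belongs to the chain chosen for $(A,B)$.
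It passes if it passes in both coordinates.
\end{definition}

Only sorted candidates can pass.
A sorted candidate passes in each coordinate with probability exactly $1/((2K-1)Q)$, and the two coordinates are independent.

\begin{lemma}
\label{lemma:agree}
Two candidates that pass in coordinate $i$ and lie in different $i$-parts agree in coordinate $i$.
\end{lemma}
\begin{IEEEproof}
Let the candidates belong to $\Omega_i(A,B)$ and $\Omega_i(A',B')$.
If $A$ and $A'$ are in different bands, then both comparisons are decided by the order of those bands.
If $A\neq A'$ are in the same band, then $B$ and $B'$ are obtained from them by the same shift, so they are in the same order.
If $A=A'$, then $B=B'$, and the candidates are in different parts of one chain.
\end{IEEEproof}

Say that two distinct sorted candidates \emph{conflict} if they lie in the same $1$-part or in the same $2$-part.
The parts of one coordinate are thinned by the random choices made in the other, so conflicts between passing candidates are few.

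\begin{lemma}
\label{lemma:conflicts}
Let $e$ be a sorted candidate.
Given that $e$ passes, the expected number of passing candidates that conflict with $e$ is at most $12$.
\end{lemma}
\begin{IEEEproof}
Let $\{i,j\}=\{1,2\}$, and suppose that $e$ belongs to both $\Omega_i(A,B)$ and $\Omega_j(C,D)$.
Consider another sorted candidate $f$ in the $i$-part of $e$.
Then $f\in\Omega_i(A,B)$, and $f\in\Omega_j(C',D')$ for some $C'$ and $D'$.
We bound the conditional probability that $f$ passes in coordinate $j$.
There are three cases.

First, suppose that $C'$ is not in the band of $C$.
There are at most $w$ such $f$.
The shift and the chain that matter for $f$ are independent of the event that $e$ passes.
So the probability is at most $1/(KQ)$.

Second, suppose that $C'$ is in the band of $C$ but $(C',D')\neq(C,D)$.
Each of the two points of $f$ is confined to a given product of a strip and a band, so there are at most $\nu^2$ such $f$.
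The chain chosen for $(C',D')$ is independent of the event that $e$ passes.
So the probability is at most $1/Q$.

Third, suppose that $(C',D')=(C,D)$.
Each point of $f$ is confined to a given product of two strips, so there are at most four such $f$.

By \eqref{eq:mw}, the three cases contribute at most
\begin{equation*}
\frac{w}{KQ}+\frac{\nu^2}{Q}+4\leq6.
\end{equation*}
Adding the bounds for $i=1$ and $i=2$ proves the lemma.
\end{IEEEproof}

\begin{lemma}
\label{lemma:typical}
If $X\subseteq[u^2K]^2$ is $\nu$-sparse and \eqref{eq:conditions} holds, then
\begin{equation*}
T(X)\geq10^{-26}\,\frac{u^2}{\nu^4}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Let $\mu$ be the expected number of passing candidates.
By Lemma~\ref{lemma:sorted},
\begin{equation*}
\mu\geq\frac{u^2K^2}{1800}\cdot\frac{1}{4K^2Q^2}=\frac{u^2}{7200\,Q^2}.
\end{equation*}
By Lemma~\ref{lemma:conflicts}, the expected number of conflicts between two passing candidates is at most $6\mu$.
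Keep each passing candidate independently with probability $1/12$, and then remove one candidate from each conflict that remains.
The expected number of candidates left is at least
\begin{equation*}
\frac{\mu}{12}-\frac{6\mu}{144}=\frac{\mu}{24}.
\end{equation*}
By Lemma~\ref{lemma:agree}, they form an alignment.
Lemma~\ref{lemma:alignment} gives $T(X)\geq\mu/72\geq10^{-6}u^2/Q^2$.
\end{IEEEproof}

We now turn to the atypical points.
Let $p$ be a positive integer and take
\begin{equation}
\label{eq:parameters}
u=p^{10},\qquad K=p^6,\qquad N=p^{26}.
\end{equation}
Divide each band into $p$ intervals of length $p^{15}$, called \emph{windows}.
Each window is a union of strips.
A \emph{tile of the first kind} is a product of a window in coordinate $1$ and a strip in coordinate $2$.
A \emph{tile of the second kind} is defined by exchanging the coordinates.
A tile is \emph{crowded} if it contains at least three points of the point set under consideration.

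The next lemma is the argument of Bukh and Rudenko~\cite{br}, applied to tiles of area $N/p$.
It uses the channel that makes no changes.

\begin{lemma}
\label{lemma:atypical}
Let $X\subseteq[N]^2$ be a point set.
If at least $N/4$ points of $X$ lie in crowded tiles of one kind, then $T(X)\geq p^{16}/150$.
\end{lemma}
\begin{IEEEproof}
By symmetry, we may assume that the tiles are of the first kind.
List the points of each crowded tile by increasing second coordinate and cut the list into consecutive triples, discarding at most two points.
A tile with $k\geq3$ points gives $\lfloor k/3\rfloor\geq k/5$ triples, so there are at least $N/20$ triples.
Two triples in the same window span disjoint intervals in coordinate $2$.

We build an alignment in rounds.
Each of its pairs will be taken from one triple.
A window or strip is \emph{used} once it contains a pair of the alignment, and a triple is \emph{available} if its window and its strip are both unused.
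Each round will use one new window and add at least $p^5/4$ pairs.

Suppose that the alignment has fewer than $p^{16}/50$ pairs.
Then fewer than $p^{16}/50$ strips and fewer than $2p^{11}/25$ windows are used.
A strip contains at most $p^{10}/3$ triples and a window contains at most $p^{15}/3$.
So the number of available triples is more than
\begin{equation*}
\frac{N}{20}-\frac{N}{150}-\frac{2N}{75}=\frac{N}{60}.
\end{equation*}
There are $p^{11}$ windows, so one of them contains at least $p^{15}/60$ available triples.

Order these triples in three ways, by the first coordinates of their lowest, middle, and highest points.
By Lemma~\ref{lemma:three}, two of the orders coincide on at least $(p^{15}/60)^{1/3}\geq p^5/4$ triples.
From each such triple, take the pair of points that corresponds to these two orders.
The new pairs agree with each other in coordinate $1$ by construction.
They agree in coordinate $2$ because their triples span disjoint intervals.
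They agree with all earlier pairs because they lie in different windows and different strips from those pairs.
This completes the round.

The process continues until the alignment has at least $p^{16}/50$ pairs.
Now apply Lemma~\ref{lemma:alignment}.
\end{IEEEproof}

The two channels together cover every permutation.

\begin{theorem}
\label{theorem:main}
There is a constant $c>0$ such that every permutation of length $n\geq2$ contains twins of length at least $c\,n^{8/13}$.
\end{theorem}
\begin{IEEEproof}
Any two entries are twins of length one, so we may assume that $n$ is large.
Let $p=\lfloor n^{1/26}\rfloor$ and use the parameters \eqref{eq:parameters}.
Keep the first $N$ entries of the permutation and replace their values by their ranks.
This gives a point set $Y\subseteq[N]^2$ with $N$ points.
Since $p^{16}=\Omega(n^{8/13})$, it suffices to show that $T(Y)=\Omega(p^{16})$.

If at least $N/4$ points of $Y$ lie in crowded tiles of one kind, then Lemma~\ref{lemma:atypical} applies.
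Otherwise, let $X$ be the set of points of $Y$ that lie in no crowded tile of either kind.
Then $|X|\geq N/2$ and every tile contains at most two points of $X$.
A product of a strip and a band is a union of $p$ tiles, and a product of two strips is contained in a tile.
So $X$ is $\nu$-sparse with $\nu=2p$.

For this $\nu$ we have $Q=4\cdot10^{10}p^2$.
Thus $KQ^2\geq p^{10}=u$, and for large $p$ we also have $K\geq24$ and $Q\nu\leq u$.
Lemma~\ref{lemma:typical} gives
\begin{equation*}
T(Y)\geq T(X)\geq10^{-26}\,\frac{p^{20}}{(2p)^4}=\Omega(p^{16}).
\end{equation*}
\end{IEEEproof}

Evenly spread permutations satisfy a stronger bound.

\begin{theorem}
\label{theorem:spread}
There is a constant $c>0$ with the following property.
If a permutation of length $n\geq2$ has at most $k$ points in every rectangle of area at most $n$, then it contains twins of length at least $c\,n^{2/3}k^{-4/3}$.
\end{theorem}
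\begin{IEEEproof}
If $k>n^{1/26}$, this follows from Theorem~\ref{theorem:main}.
So assume that $k$ is an integer with $1\leq k\leq n^{1/26}$ and that $n$ is large.
Let
\begin{equation*}
u=\lceil(nk^4)^{1/3}\rceil,\qquad K=\lceil n/u^2\rceil,\qquad\nu=2k.
\end{equation*}
Because $u\leq2n^{5/13}$, we have $K\geq24$ and $n\leq N\leq4n/3$.
Regard the permutation as a point set in $[N]^2$.

Suppose that at least $n/4$ points share their product of two strips with another point.
Choose a pair of points in one such product, discard the at most $2u$ points in its two strips, and repeat.
Each step removes whole products, so the process runs for at least $n/(8u)$ steps.
The chosen pairs form twins of length $\Omega(n^{2/3}k^{-4/3})$.

Otherwise, let $X$ be the set of points that are alone in their product of two strips.
Then $|X|\geq3n/4\geq N/2$.
A product of a strip and a band is a union of two rectangles of area at most $n$, so $X$ is $\nu$-sparse.
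We have $Q\nu=8\cdot10^{10}k^3\leq u$ for large $n$.
Also $u^3\leq8nk^4\leq nQ^2$, which gives $u\leq KQ^2$.
Lemma~\ref{lemma:typical} now gives twins of length $\Omega(u^2/k^4)=\Omega(n^{2/3}k^{-4/3})$.
\end{IEEEproof}

For $k=n^{o(1)}$, Theorem~\ref{theorem:spread} gives twins of length $n^{2/3-o(1)}$.
The exponent is optimal for this class, because a random permutation has $k=O(\log n)$ and no twins of length $3n^{2/3}$.
Appendix~\ref{section:random} recalls these two standard facts.

An \emph{ordered matching} is a set of disjoint edges that covers a linearly ordered vertex set.
Twins in it are two disjoint sets of edges that correspond under an order preserving bijection of their vertices.
The reduction to permutations below is due to Dudek, Grytczuk, and Ruci\'nski~\cite{dgr_matchings}.

\begin{corollary}
Every ordered matching with $n\geq2$ edges contains twins with $\Omega(n^{8/13})$ edges each.
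\end{corollary}
\begin{IEEEproof}
Let $c$ be the constant of Theorem~\ref{theorem:main} and let $\kappa=\min(c,1)\,20^{-8/13}$.
We prove the bound $\kappa n^{8/13}$ by induction.
For $n\leq20$, any two edges suffice.
For $n>20$, split the vertices into a left half and a right half.
The edges between the halves encode a permutation, so if there are at least $n/10$ of them, Theorem~\ref{theorem:main} applies.
Otherwise each half contains at least $0.45n$ edges.
Twins from the two halves can be combined, and $2\cdot(0.45)^{8/13}>1$.
\end{IEEEproof}

\section{Concluding remarks}
We have raised the lower bound on the exponent of $t(n)$ from $3/5$ to $8/13$.
The improvement comes from letting the permutation decide which channel is used in the packing argument.
Crowded tiles favor the channel that makes no changes, and their absence favors a random mixture of insertions and deletions.

The gap between $8/13$ and $2/3$ remains.
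In our proof it is caused entirely by the factor $\nu^{-4}$ in Lemma~\ref{lemma:typical}, which is the cost of choosing one of $Q=\Theta(\nu^2)$ chains in each coordinate.
Our channel never moves a point out of its band, and the chains are built to work for that fixed pairing of the bands.
A channel that also moves whole bands would offer more pairs.
To profit from it, one would need to control how the order within the strips depends on the pairing of the bands.

\appendices
\section{}
\label{section:random}
Let $\pi$ be a uniformly random permutation of $[n]$.
A rectangle $I\times J$ of area at most $n$ contains $k$ or more points with probability at most
\begin{equation*}
\binom{|I|}{k}\left(\frac{|J|}{n}\right)^k\leq\frac{1}{k!}.
\end{equation*}
There are at most $n^4$ rectangles.
For $k=\lceil\log n\rceil$ we have $n^4/k!\to0$, so with high probability every such rectangle has fewer than $k$ points.

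Two fixed disjoint sets of $\ell$ positions form twins with probability $1/\ell!$.
Thus the expected number of twins of length $\ell$ is at most
\begin{equation*}
\binom{n}{\ell}^2\frac{1}{\ell!}\leq\left(\frac{e^3n^2}{\ell^3}\right)^{\ell}.
\end{equation*}
For $\ell=\lceil3n^{2/3}\rceil$ this tends to zero, which is Gawron's upper bound~\cite{gawron}.

\end{document}
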